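\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\title{\scshape Blame and Optimal Deliberation in Teams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A team of career-concerned members votes on whether to disclose its outcome, as in Onuchic and Ramos (2023a). We ask how much effort the best voting protocol can sustain. For independent outcomes and arbitrary heterogeneity, the answer is a budget constraint, with error terms that are negligible when spillovers are strong. The blame that silence places on the members, measured by relative entropy, cannot exceed the evidence that a shirker leaves in the votes. The budget is attained by separate weighted votes, one that allocates blame and others that detect shirking. Every single weighted majority rule can fall short by an arbitrarily large factor. We also prove an impossibility theorem: the squared shares of their externalities that members internalize have a sum bounded independently of team size. Finally, for large symmetric teams with binary outcomes and arbitrary common shocks, a lottery over two majority quotas is asymptotically optimal among all protocols.
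\end{abstract}

\section{Introduction}
A scientific collaboration needs a rule for deciding when a result is released, and a group of founders needs one for deciding when a product is shown to investors. When people work for their reputations, these rules are incentive schemes. They determine when the team stays silent, and whom the market holds responsible for its silence.

Onuchic and Ramos (2023a) introduce a model of this situation. They show that collective disclosure decisions need not unravel, and that requiring consensus can elicit more effort than full disclosure. Their theorems compare particular protocols, and they compute the best majority quota numerically in a symmetric example. This leaves the design problem open. Among all ways of allocating disclosure rights, which is best, and how much free-riding does it remove?

The problem is difficult because a protocol is a function of $2^N$ vote profiles, and because the punishment is not chosen by the designer. The punishment is the observer's belief after silence. That belief must be correct, and it also determines how members vote. Our analysis gives three types of results.

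\medskip
\noindent\textbf{The Blame Budget.} Call the reputation that a member loses when the team is silent her \emph{blame}. Suppose outcomes are independent given effort. To each profile of blame we attach explicit relative entropies. The \emph{cost} $H$ measures how unusual the votes must be to justify this blame. The \emph{visibility} $V_i$ measures how much the votes change when member $i$ shirks. Theorem \ref{th:budget} considers a team in which nobody would work under full disclosure. It shows that, up to explicit error terms, some protocol makes everyone work if and only if some profile of blame covers each member's effort cost and satisfies
\[
H\leqslant \min_i V_i .
\]
Members may differ in their costs, their outcome distributions, and whom their effort helps. The errors are negligible when visibility is large relative to $\log N$.

The protocol that attains the budget has several chambers, each a weighted vote, and it discloses when all of them approve. One chamber gives weight to the members who must bear blame. The others give weight to members whose outcomes respond to a teammate's effort. This separation matters. In a team with $d$ departments, a team-wide quota combined with departmental quotas provides at least $\sqrt d$ times the incentive of every weighted majority rule (Proposition \ref{pr:dep}).

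\medskip
\noindent\textbf{The Limits of Deliberation.} Theorem \ref{th:limit} bounds the incentives of every protocol, at every team size. It implies that the number of members who internalize a fixed share of their externalities stays bounded as the team grows. For weak spillovers, where the budget is not informative, Proposition \ref{pr:weak} shows that this bound is attained up to a factor of order $\log N$ on every spillover network, when outcomes are binary and effort helps only teammates.

\medskip
\noindent\textbf{Common Shocks.} A common shock lets silence discredit everyone at once. Theorem \ref{th:common} gives the exact limit of the optimal incentive in symmetric teams with binary outcomes, for any distribution of the shock. A lottery over two majority quotas is asymptotically optimal among all protocols. The result covers the example that Onuchic and Ramos study numerically.

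\subsection{Related Literature}
The model and the expression (\ref{eq:gain}) for effort incentives are due to Onuchic and Ramos (2023a). Their later draft (2023b) develops the idea that the allocation of disclosure rights determines the allocation of blame. We quantify the blame that protocols can generate and optimize over protocols. To our knowledge, the set of implementable costs has not been characterized before.

Our paper also relates to the design of performance information under career concerns, as in Dewatripont, Jewitt and Tirole (1999) and H\"orner and Lambert (2021). The closest paper is Yildirim (2026), who characterizes optimal ratings for several agents in a Gaussian model and allows effort spillovers. There, a principal commits to ratings based on output. Here, the designer can only count the votes of interested members. Theorem \ref{th:limit} is a reputational counterpart to the impossibility theorem of Holmstr\"om (1982).

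Rare punishments triggered by likelihood tests go back to Mirrlees (1999). Frick, Iijima and Ishii (2023) show that, with rich data, lenient tests attain the best rate of convergence to efficiency, which is the relative entropy of the least detectable deviation. Our monitoring chambers are such tests. Sugaya and Wolitzky (2023, 2026) bound incentives in repeated games using $\chi^2$-divergence and mutual information. The additional constraint in our setting is that the punishment is a posterior, so its size also has an entropy cost.

The inequality in Proposition \ref{pr:blame} uses an argument of Csisz\'ar (1984); see also Impagliazzo, Moore and Russell (2014). Log-odds voting weights appear in Nitzan and Paroush (1982), and intersections of weighted votes in Taylor and Zwicker (1993).

\section{Team Disclosure and Effort}
\subsection{Environment}
There are $N\geqslant2$ members. Each covertly works or shirks, and working costs member $i$ the amount $c_i>0$. An outcome $\omega\in\Omega_1\times\dots\times\Omega_N$ is then drawn. Each $\Omega_j$ is finite, and we choose units so that its smallest element is $0$ and its largest is $1$. The outcome has law $F$ if everyone works and $F^i$ if only $i$ shirks. The corresponding expectations are $\E$ and $\E^i$. Let
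\[
\mu_i=\E\,\omega_i,\qquad \Delta_i=\mu_i-\E^i\omega_i .
\]
The following holds throughout, except in section \ref{sec:common} and Appendix \ref{app:B}.

\begin{assumption}\label{as}
The laws $F=\otimes_jF_j$ and $F^i=\otimes_jF^i_j$ have full support, and $F_j$ weakly first-order dominates $F^i_j$ for all $i,j$.
\end{assumption}

Fix $\delta>0$ such that every $F_j$ gives each point of $\Omega_j$ probability at least $\delta$, and distinct points of $\Omega_j$ are at least $\delta$ apart. Every environment has such a $\delta$.

After the outcome is drawn, member $j$ votes yes ($y_j=1$) with probability $x_j(\omega_j)$ and no ($y_j=0$) otherwise, randomizing independently. A \emph{protocol} is a nondecreasing function $D:\{0,1\}^N\to[0,1]$, with $D(\zero)=0$ and $D(\one)=1$, giving the probability of disclosure. It is \emph{deterministic} if its values are $0$ and $1$. We write $n=1-D$, and $\bar n(\omega)$ for the probability that $\omega$ is concealed. Member $j$ receives $\omega_j$ if the outcome is disclosed. Otherwise she receives the observer's no-disclosure belief $m_j\in[0,1]$.

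\subsection{Equilibrium}
A strategy $x_j$ is \emph{sincere} at $m_j$ if it votes yes when $\omega_j>m_j$ and no when $\omega_j<m_j$. Let $\alpha_0=\E\,\bar n$ and $\alpha_i=\E^i\bar n$ be the probabilities of silence.

\begin{definition}
An \textbf{equilibrium} of a protocol is a pair $(m,x)$ such that each $x_j$ is sincere at $m_j$ and $\E[\bar n(\omega)(\omega_j-m_j)]=0$ for every $j$.\footnote{Sincerity yields the same outcomes as the coalition requirement of Onuchic and Ramos; see their Proposition 1. Under their requirement, the disclosure probability is unchanged if all who strictly prefer disclosure switch to yes, and also if all who strictly prefer silence switch to no. The sincere profile lies between these two, so monotonicity gives the equivalence for random protocols too.}
\end{definition}

On path, member $i$'s expected reputation is $\mu_i$. Sincere voting remains optimal after she shirks. Her gain from effort is therefore
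\begin{equation}\label{eq:gain}
G_i=\Delta_i+\E^i[\bar n(\omega)(\omega_i-m_i)] .
\end{equation}
If $\alpha_0=0$, then $G_i=\Delta_i$. A cost vector $c$ is \emph{implementable} if some protocol has an equilibrium with $G_i\geqslant c_i$ for all $i$.

\subsection{Model Interpretation}
The implementable costs are the union of the full-effort sets of all protocols. As in Onuchic and Ramos, we ask that full effort be an equilibrium, not the only one. Their benchmark uses deterministic protocols, whereas we also allow random ones. This strengthens our upper bounds, and Proposition \ref{pr:det} gives a deterministic version of our main construction. Under Assumption \ref{as}, members are linked through effort: $F^i_j\neq F_j$ means that $i$ helps $j$. This network is unrestricted.

\section{Equilibrium Blame}
We describe equilibria by the blame they assign.

\begin{definition}
An \textbf{assignment} is a pair $(m,x)$ in which, for each $j$, $m_j\in[0,\mu_j]$ and $x_j$ is sincere at $m_j$ and does not always vote yes. Member $j$'s \textbf{blame} is $\beta_j=\mu_j-m_j$.
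\end{definition}

Fix an assignment. Let $p_j=\E\,x_j\in(0,1)$ and $q_{ij}=\E^ix_j\leqslant p_j$. The votes have product law $P$ with means $(p_j)_j$ under full effort, and $Q^i$ with means $(q_{ij})_j$ when $i$ shirks. Let $\omega_j^1$ and $\omega_j^0$ be the means of $\omega_j$ under $F$ given a yes and a no. Sincerity gives $\omega^0_j\leqslant m_j<\omega^1_j$. Define $r_j$ by
\begin{equation}\label{eq:r}
m_j=r_j\omega_j^1+(1-r_j)\omega_j^0,\qquad\text{so that}\qquad \beta_j=(p_j-r_j)(\omega^1_j-\omega^0_j).
\end{equation}
Write $\KL$ for relative entropy and $\kl(r\|p)=r\log\frac rp+(1-r)\log\frac{1-r}{1-p}$. The \emph{cost} of the assignment and the \emph{visibility} of $i$'s effort are
\[
H=\sum_j\kl(r_j\|p_j),\qquad V_i=\sum_j\kl(q_{ij}\|p_j).
\]
Neither expression involves a protocol.

\begin{proposition}\label{pr:blame}
Every equilibrium with $\alpha_0>0$ is an assignment. An assignment is an equilibrium of a given protocol if and only if $\E_P[n(y)(y_j-r_j)]=0$ for all $j$. In that case,
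\begin{equation}\label{eq:entropy}
2\sum_j\beta_j^2\leqslant H\leqslant\log(1/\alpha_0),
\end{equation}
and for every $i$,
\begin{equation}\label{eq:sandwich}
\beta_i-(1-\alpha_i)\leqslant G_i\leqslant\alpha_i\beta_i+(1-\alpha_i)\Delta_i .
\end{equation}
\end{proposition}

All proofs are in the Appendix. By (\ref{eq:entropy}), silence can discredit many members only if it is rare. By (\ref{eq:sandwich}), blame motivates a member only if silence is likely when she shirks. The design problem is to reconcile these two requirements.

\section{Optimal Deliberation}
\subsection{The Blame Budget}
A \emph{chamber} has weights $w\geqslant0$ and a quota $t$, and approves if $w\cdot y>t$. A \emph{chamber protocol} discloses if and only if all its chambers approve. A \emph{weighted majority rule} is a protocol with one chamber and a fixed quota.

\begin{theorem}\label{th:budget}
There is a constant $C$, depending only on $\delta$, such that the following hold for every $N\geqslant2$, with $\mathcal E(v)=C(\sqrt{v\log N}+\log N)$.
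\begin{enumerate}
\item If $c$ is implementable and $c_i\geqslant\Delta_i+1/N$ for all $i$, then some assignment satisfies
\[
\beta_i\geqslant c_i\quad\text{and}\quad H\leqslant V_i+\mathcal E(V_i)\qquad\text{for all }i.
\]
\item Conversely, $c$ is implementable if some assignment satisfies
\[
\beta_i\geqslant c_i+1/N\quad\text{and}\quad H\leqslant V_i-\mathcal E(V_i)\qquad\text{for all }i.
\]
It is then implemented by a protocol with at most $N+1$ chambers, one of which has a random quota, and the outcome is disclosed with probability at least $1-N^{-4}$.
\end{enumerate}
\end{theorem}

The restriction in statement 1 says that each member needs more than the full-disclosure incentive. If effort helps only teammates, then $\Delta_i=0$ and only costs below $1/N$ are excluded. The theorem replaces a search over protocols and equilibria by the choice of one cutoff for each member.

To see why the budget is necessary, note that an event that is likely when $i$ shirks has probability at least about $e^{-V_i}$ when she works. Silence is such an event, and (\ref{eq:entropy}) caps its probability at $e^{-H}$.

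For sufficiency we use a \emph{monitoring chamber} for each $i$ and one \emph{blame chamber}. Their weights on member $j$ are, respectively,
\begin{equation}\label{eq:weights}
v_{ij}=\log\frac{p_j(1-q_{ij})}{q_{ij}(1-p_j)}\qquad\text{and}\qquad w_j=\log\frac{p_j(1-r_j)}{r_j(1-p_j)},
\end{equation}
after a small adjustment of the assignment and of $r$. If $i$ shirks, her monitoring chamber blocks disclosure with high probability. If everyone works, it blocks with probability about $e^{-V_i}$, while the blame chamber blocks with the much larger probability of about $e^{-H}$. The observer does not see the votes and expects full effort, so he attributes silence to the blame chamber. Thus the monitoring chambers determine when a shirker is punished, and the blame chamber determines the punishment.

Randomization serves to match the target belief exactly, which matters when members mix. With pure strategies it can be dropped.

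\begin{proposition}\label{pr:det}
For every $\varepsilon>0$ there is $N_0(\varepsilon,\delta)$ with the following property. If $N\geqslant N_0$ and an assignment in pure strategies has $\beta_i\geqslant c_i+\varepsilon$ and $H\leqslant V_i-\varepsilon N$ for all $i$, then a deterministic protocol with at most $N+1$ chambers implements $c$.
\end{proposition}

\subsection{The Limits of Deliberation}
Measure the size of $i$'s spillovers by
\[
S_i=\sum_{j\neq i}\chi^2(F^i_j\|F_j),\qquad \chi^2(F^i_j\|F_j)=\E\big[(F^i_j(\omega_j)/F_j(\omega_j)-1)^2\big].
\]

\begin{theorem}\label{th:limit}
In every equilibrium of every protocol, $G_i\leqslant\Delta_i$ if $S_i=0$, and
\[
\sum_{i:\,S_i>0}\frac{(G_i-\Delta_i)_+^2}{S_i}\leqslant2 .
\]
\end{theorem}

Let $X_i=\sum_{j\neq i}(\mu_j-\E^i\omega_j)$ be $i$'s externality. Her effort raises the team's total outcome by $\Delta_i+X_i$. If $X_i>0$, the share of the externality that she internalizes is $(G_i-\Delta_i)_+/X_i$.

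\begin{corollary}[to Theorem \ref{th:limit}]\label{cor:share}
The squares of these shares sum to at most $8/\delta^3$.
\end{corollary}

The average share is thus $O(N^{-1/2})$, however disclosure rights are allocated.

\subsection{Optimal Deliberation in a Binary Environment}\label{sec:binary}
Now let $\Omega_j=\{0,1\}$ for all $j$. In looking for gains above $\Delta_i$, we may take votes to equal outcomes, so that $p_j=\mu_j$ and $r_j=m_j$.\footnote{\label{ft}This uses only full support. Voting $y=\omega$ is always sincere. In any equilibrium with $\alpha_0>0$ we have $\bar n(\zero)>0$, so $m_j<1$ and successes vote yes. Failures vote no unless $m_j=0$. Nobody always votes yes, since her belief would then be positive. Hence if $m_j=0$, a yes from $j$ forces disclosure. Her mixing then multiplies $\bar n$, and each $G_i-\Delta_i$, by a constant in $(0,1]$, and leaves $m$ unchanged.} Define
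\[
H(c)=\sum_j\kl(\mu_j-c_j\|\mu_j),\qquad V=\min_i\KL(F^i\|F),
\]
with $H(c)=\infty$ if some $c_j>\mu_j$. Since $H(c)$ is increasing, the budget becomes a single inequality in primitives.

\begin{corollary}[to Theorem \ref{th:budget}]\label{cor:bin}
Suppose $c_i\geqslant\Delta_i+1/N$ for all $i$. Then $c$ is implementable only if $H(c)\leqslant V+\mathcal E(V)$. It is implementable by a chamber protocol if $H(c+\one/N)\leqslant V-\mathcal E(V)$.
\end{corollary}

Convexity gives $H(sc)\leqslant sH(c)$ for $s\in[0,1]$. So, apart from the term $1/N$, the two bounds on costs differ by a factor $1+O(\sqrt{\log N/V})$ when $V/\log N$ is large.

Several chambers are needed in general. Let $c_N^*$ be the supremum of $\min_iG_i$ over protocols and equilibria, and let $\kappa(t)=\kl(\frac12-t\|\frac12)$.

\begin{proposition}\label{pr:dep}
Divide the team into $d$ departments of equal size. Suppose $\mu_j=\frac12$ for all $j$, and shirking lowers the success probability of each other member of one's department by $b\in(0,\frac12)$, with no other effect. Fix $b$ and $d$, and let $N\to\infty$.
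\begin{enumerate}
\item $c_N^*\to c^*$, where $\kappa(c^*)=\kappa(b)/d$, and $c^*\geqslant b/\sqrt d$. This value is approached by deterministic protocols with a team-wide quota and a quota in each department.
\item For any fixed $c>b/d$ and large $N$, no weighted majority rule implements the common cost $c$.
\end{enumerate}
\end{proposition}

When visibility is of order $\log N$ or less, the error term can exceed the budget. In this range Theorem \ref{th:limit} describes what is feasible, up to a logarithm.

\begin{proposition}\label{pr:weak}
Fix $B>0$. Suppose outcomes are binary, $\Delta_i=0$ and $0<S_i\leqslant B\log N$ for all $i$. There are $C'$ and $N_0$, depending only on $\delta$ and $B$, such that for $N\geqslant N_0$ every $c$ with $\sum_ic_i^2/S_i\leqslant(C'\log N)^{-2}$ is implementable.
\end{proposition}

The protocol used here adds, to a weighted vote, a bonus for agreement between two members when one helps the other.

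\subsubsection{Symmetric Teams with Common Shocks}\label{sec:common}
We keep binary outcomes and drop Assumption \ref{as}. Under full effort, a state $\theta\in[0,1]$ has law $\Pi$, with $\Pi((0,1))>0$, and members succeed independently with probability $\theta$. If one member shirks, $\theta$ has law $\Pi'$. Outcomes are again independent given $\theta$; her teammates succeed with probability $\theta$ and she succeeds with probability $g(\theta)$. The function $g$ is measurable, with $g(0)=0$ and $g(1)=1$. These objects do not depend on $N$, and $\Delta=\int\theta\,d\Pi-\int g\,d\Pi'$.

For a nonincreasing $\phi:[0,1]\to[0,1]$ with $\phi(0)=1$ and $\phi(1)=0$, read as the probability of silence in each state, let
\[
M(\phi)=\frac{\int\theta\phi\,d\Pi}{\int\phi\,d\Pi},\qquad W(\phi)=\int\phi(\theta)\big(g(\theta)-M(\phi)\big)\,d\Pi'(\theta).
\]
If $\int\phi\,d\Pi=0$, set $M(\phi)=\sup\{\theta:\phi(\theta)>0\}$. The \emph{$K$-majority rule} discloses when at least $K$ members vote yes.

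\begin{theorem}\label{th:common}
The optimal incentive satisfies
\[
\lim_{N\to\infty}c_N^*=\Delta+\sup_{0\leqslant s\leqslant t<1,\ 0\leqslant\lambda\leqslant1}W\big(\lambda1_{[0,s]}+(1-\lambda)1_{[0,t]}\big).
\]
It is approached by lotteries over two $K$-majority rules, with $K/N$ just above $s$ and $t$.
\end{theorem}

Suppose first that there is no shock, and that shirking lowers teammates' success probability from $p$ to $q$. The formula gives $\max\{\Delta,\,p-q\}$. So full disclosure is asymptotically optimal exactly when effort helps the member herself at least as much as it helps one teammate. Otherwise the quota should be just above $qN$. Under consensus, by contrast, $\alpha_0\to1$ and all blame vanishes.

In the example of Onuchic and Ramos (2023a, section 4.3), there is also a chance of a common success or failure. Then $\Pi$ has atoms at $0,p,1$ and $\Pi'$ at $0,q,1$. If $q<p$, every cutoff in $[q,p)$ has $M=0$ and $W=\int_{[0,1)}g\,d\Pi'$, the largest possible value. Hence any fixed ratio $K/N\in(q,p)$ is asymptotically optimal among all protocols. The observer attributes silence to common failure, so even a small spillover supports the harshest belief.

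\section{Conclusion}
Disclosure rights motivate a team by detecting shirking and by allocating blame for silence. With independent outcomes, the evidence available for the first task limits the blame available for the second. A protocol that gives the tasks to different chambers reaches this limit while disclosing almost always. Even so, it removes only a vanishing share of free-riding in a large team.

Three questions remain. We have not characterized teams in which only some members need more than the full-disclosure incentive. We have not solved heterogeneous teams with common shocks, although Appendix \ref{app:B} extends the budget to some correlated outcomes. And we do not know whether the logarithm in Proposition \ref{pr:weak} is needed.

\section*{References}
{\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}
Csisz\'ar, Imre. (1984) ``Sanov Property, Generalized I-Projection and a Conditional Limit Theorem.'' \emph{Annals of Probability} \textbf{12}: 768--793.

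Dewatripont, Mathias, Ian Jewitt, and Jean Tirole. (1999) ``The Economics of Career Concerns, Part I.'' \emph{Review of Economic Studies} \textbf{66}: 183--198.

Frick, Mira, Ryota Iijima, and Yuhta Ishii. (2023) ``Monitoring with Rich Data.'' arXiv:2312.16789.

Holmstr\"om, Bengt. (1982) ``Moral Hazard in Teams.'' \emph{Bell Journal of Economics} \textbf{13}: 324--340.

H\"orner, Johannes, and Nicolas Lambert. (2021) ``Motivational Ratings.'' \emph{Review of Economic Studies} \textbf{88}: 1892--1935.

Impagliazzo, Russell, Cristopher Moore, and Alexander Russell. (2014) ``An Entropic Proof of Chang's Inequality.'' \emph{SIAM Journal on Discrete Mathematics} \textbf{28}: 173--176.

Mirrlees, James. (1999) ``The Theory of Moral Hazard and Unobservable Behaviour: Part I.'' \emph{Review of Economic Studies} \textbf{66}: 3--21.

Nitzan, Shmuel, and Jacob Paroush. (1982) ``Optimal Decision Rules in Uncertain Dichotomous Choice Situations.'' \emph{International Economic Review} \textbf{23}: 289--297.

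Onuchic, Paula, and Jo\~ao Ramos. (2023a) ``Disclosure and Incentives in Teams.'' arXiv:2305.03633, May.

Onuchic, Paula, and Jo\~ao Ramos. (2023b) ``Disclosure and Incentives in Teams.'' \emph{Working paper}, August.

Rudelson, Mark, and Roman Vershynin. (2013) ``Hanson--Wright Inequality and Sub-Gaussian Concentration.'' \emph{Electronic Communications in Probability} \textbf{18}: no.\ 82.

Sugaya, Takuo, and Alexander Wolitzky. (2023) ``Monitoring versus Discounting in Repeated Games.'' \emph{Econometrica} \textbf{91}: 1727--1761.

Sugaya, Takuo, and Alexander Wolitzky. (2026) ``Repeated Games with Many Players.'' \emph{Working paper}.

Taylor, Alan, and William Zwicker. (1993) ``Weighted Voting, Multicameral Representation, and Power.'' \emph{Games and Economic Behavior} \textbf{5}: 170--181.

Yildirim, Huseyin. (2026) ``Rating Multiple Agents with Career Concerns.'' arXiv:2610.24819.\par}

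\appendix
\section{Proofs}
\subsection{Proof of Proposition \ref{pr:blame}}
Sincere strategies are nondecreasing, so $\bar n$ is nonincreasing. By independence, $\bar n$ has nonpositive covariance with each $\omega_j$ under $F$ and under every $F^i$. If $\alpha_0>0$, this gives $m_j\leqslant\mu_j$. If $j$ always voted yes, sincerity would give $m_j=0$ and Bayes' rule would give $m_j=\mu_j>0$. So the equilibrium is an assignment.

Now take any assignment. Then $\alpha_0\geqslant P(\zero)>0$. Let $\nu=nP/\alpha_0$ be the law of votes given silence. Given $y_j$, the outcome $\omega_j$ is independent of silence. Its posterior mean is therefore $\nu_j(1)\omega^1_j+\nu_j(0)\omega^0_j$, which equals $m_j$ if and only if $\nu_j(1)=r_j$. In that case,
\[
\log(1/\alpha_0)\geqslant\KL(\nu\|P)=\KL(\nu\|\otimes_j\nu_j)+\sum_j\KL(\nu_j\|P_j)\geqslant H .
\]
Pinsker's inequality and (\ref{eq:r}) give $\kl(r_j\|p_j)\geqslant2(p_j-r_j)^2\geqslant2\beta_j^2$.

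Finally, (\ref{eq:gain}) reads $G_i=\beta_i-\E^i[(1-\bar n)(\omega_i-m_i)]$. The expectation is at most $1-\alpha_i$. By the sign of the covariance, it is at least $(1-\alpha_i)(\beta_i-\Delta_i)$. \qed

\subsection{Proof of Theorem \ref{th:budget}}
For $a>0$, let $U_a(k)=2\sqrt{ak}/\delta+2a$.

\begin{lemma}\label{lem}
Let $R$ and $P$ be product laws on $\{0,1\}^N$ with $R_j/P_j\leqslant1/\delta$, and let $k=\KL(R\|P)$. Each of the events $\log(R/P)>k+U_a(k)$ and $\log(R/P)<k-U_a(k)$ has $R$-probability at most $e^{-a}$. Moreover, if $0\leqslant n\leqslant1$ and $\E_Rn\geqslant1/N$, then
\begin{equation}\label{eq:change}
\log(1/\E_Pn)\leqslant k+U_{\log2N}(k)+\log2N .
\end{equation}
\end{lemma}
\begin{proof}[Proof of Lemma]
For $|s|\leqslant1$ and $z\leqslant\log(1/\delta)$, we have $e^{tsz}\leqslant\delta^{-2}e^{-tz}$ for all $t\in[0,1]$. Hence
\[
e^{sz}-1-sz=s^2z^2\int_0^1(1-t)e^{tsz}dt\leqslant s^2\delta^{-2}(e^{-z}-1+z).
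\]
Apply this to $Z_j=\log(R_j/P_j)$, with mean $k_j$ under $R$. Since $\E_Re^{-Z_j}\leqslant1$, we get $\E_Re^{sZ_j}\leqslant\exp(sk_j+s^2k_j/\delta^2)$. By independence and Markov's inequality, each tail has probability at most $\exp(-sU_a(k)+s^2k/\delta^2)$ for any $s\in[0,1]$. Taking $s=\min\{1,\delta\sqrt{a/k}\}$ gives the first claim.

For the second, take $a=\log2N$ and $t=k+U_a(k)$. Then $\E_Pn\geqslant e^{-t}\E_R[n1_{\{R/P\leqslant e^t\}}]\geqslant e^{-t}/(2N)$.
\end{proof}

Since $F^i_j/F_j\leqslant1/\delta$, the lemma applies to $R=Q^i$. Also $V_i\leqslant N\log(1/\delta)$.

\subsubsection{Proof of Statement 1}
Take an equilibrium implementing $c$. As $G_i>\Delta_i$, it has $\alpha_0>0$ and is an assignment. By (\ref{eq:sandwich}), $\alpha_i(\beta_i-\Delta_i)\geqslant1/N$. Hence $\alpha_i\geqslant1/N$ and $\beta_i>\Delta_i$, and (\ref{eq:sandwich}) gives $\beta_i\geqslant G_i\geqslant c_i$. Now combine (\ref{eq:entropy}) with (\ref{eq:change}) for $R=Q^i$. \qed

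\subsubsection{Proof of Statement 2}
\textbf{Step 1.} We first move beliefs away from zero. If $m_j<\delta/(2N)$, then $j$ votes yes at every positive outcome. Make her vote no for sure at $0$, and then raise $m_j$ to $\delta/(2N)$.

The first change matters only if $m_j=0$. It lowers $\kl(0\|p_j)$, and it weakly raises each $V_i$ because the old vote is a garbling of the new one. The second change moves $r_j$ toward $p_j$, and so lowers $H$. The function $v-\mathcal E(v)$ is convex and negative at $0$, so it increases wherever it is nonnegative. The budget inequalities therefore still hold. For all $j$ we now have
\[
p_j\leqslant1-\delta,\qquad p_j-r_j\geqslant\beta_j\geqslant c_j+\frac1{2N},\qquad r_j\geqslant m_j-\omega^0_j\geqslant\delta m_j\geqslant\frac{\delta^2}{2N}.
\]

\noindent\textbf{Step 2.} Put $\gamma=\delta^2/(4N^2)$, $a=\log(3/\gamma)$ and $h=H+1+U_a(H+1)$. Define
\[
T_i=\{y:\log(Q^i(y)/P(y))\geqslant V_i-U_a(V_i)\},\qquad T=\bigcup_iT_i .
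\]
The set $T_i$ is where a chamber with the weights $v_{ij}\geqslant0$ in (\ref{eq:weights}) blocks disclosure. Lemma \ref{lem} gives $Q^i(T_i)\geqslant1-e^{-a}$, and the definition gives $P(T_i)\leqslant e^{-V_i+U_a(V_i)}$. If $C$ is large enough in terms of $\delta$, then
\begin{equation}\label{eq:small}
e^hP(T)\leqslant e^{-a}\qquad\text{and}\qquad P(\one)\leqslant(1-\delta)^N\leqslant e^{-a}.
\end{equation}
The first inequality follows from $H\leqslant V_i-\mathcal E(V_i)$ and $a=O(\log N)$. The second follows from $N\log(1/\delta)\geqslant V_i\geqslant C\log N$. Since $T$ is a nonempty lower set with $P(T)<1$, it contains $\zero$ and not $\one$.

\medskip
\noindent\textbf{Step 3.} For $\rho$ in the box $\mathcal B=\prod_j[r_j-\gamma,r_j+\gamma]$, let $R_\rho$ be the product law with means $\rho$. By Step 1, $\delta^2/(4N)\leqslant\rho_j<p_j$. So $R_\rho/P$ is decreasing in $y$, and Lemma \ref{lem} applies to $R_\rho$. Bounding the derivative of $\kl(\cdot\|p_j)$ on the box gives
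\[
\KL(R_\rho\|P)\leqslant H+N\gamma\log(4N/\delta^3)\leqslant H+1 .
\]
Define a protocol by $n_\rho(\one)=0$ and, for $y\neq\one$,
\begin{equation}\label{eq:protocol}
n_\rho(y)=\max\Big\{1_T(y),\ \min\big\{1,\ e^{-h}R_\rho(y)/P(y)\big\}\Big\}.
\end{equation}
The inner minimum has the form $\min\{1,e^{t-w\cdot y}\}$ with all $w_j>0$. It is the blocking probability of a chamber whose quota is $t$ plus a standard exponential variable. Capping that quota just below $w\cdot\one$ gives $n_\rho(\one)=0$. Thus (\ref{eq:protocol}) is a chamber protocol.

The measures $e^hn_\rho P$ and $R_\rho$ are close. The first exceeds the second only on $T$. It falls short only at $\one$ and where $R_\rho/P>e^h$. By (\ref{eq:small}), Lemma \ref{lem}, and $R_\rho(\one)\leqslant P(\one)$,
\begin{equation}\label{eq:l1}
\|e^hn_\rho P-R_\rho\|_1\leqslant e^hP(T)+R_\rho(\one)+R_\rho(R_\rho/P>e^h)\leqslant3e^{-a}=\gamma .
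\end{equation}

\noindent\textbf{Step 4.} Let $\Psi_j(\rho)=e^h\E_P[n_\rho(y)(y_j-r_j)]$. This is continuous in $\rho$, and by (\ref{eq:l1}) it is within $\gamma$ of $\rho_j-r_j$. So $\rho\mapsto\rho-\Psi(\rho)$ maps $\mathcal B$ into itself. Brouwer's theorem gives a $\rho$ with $\Psi(\rho)=0$.

By Proposition \ref{pr:blame}, the assignment is an equilibrium of this protocol. Since $\alpha_i\geqslant Q^i(T_i)$, (\ref{eq:sandwich}) gives $G_i\geqslant\beta_i-e^{-a}\geqslant c_i$. Finally, $\alpha_0\leqslant(1+\gamma)e^{-h}\leqslant2e^{-2a}\leqslant N^{-4}$. \qed

\subsection{Proof of Proposition \ref{pr:det}}
All implied constants depend only on $\varepsilon$ and $\delta$. Strategies stay fixed, and $p_j\in[\delta,1-\delta]$.

\medskip
\noindent\textbf{Step 1.} Let $I_j$ be the closed interval from $j$'s highest no outcome to her lowest yes outcome. Her strategy is sincere at every belief in $I_j$. Take a small $\eta\leqslant\min\{\delta/2,\varepsilon/4\}$. Move each $m_j$ by at most $\eta$ so that it is at least $\eta$ from the ends of $I_j$. Then $\eta\leqslant r_j<p_j$, so the weights $w_j$ in (\ref{eq:weights}) are positive and bounded.

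Round each $w_j$ up to $\eta k_j$, with $k_j$ an integer. Let $k$ be the most frequent of these integers, and replace half of its occurrences, rounded down, by $k+1$. For large $N$, both $k$ and $k+1$ occur for a fraction of the members that is bounded away from zero.

Redefine $r_j$ and $m_j$ from the weights $\eta k_j$ through (\ref{eq:weights}) and (\ref{eq:r}). Each falls by at most $\eta/2$, as the logistic function is $\frac14$-Lipschitz. Now $m_j$ is at least $\eta/2$ from the ends of $I_j$, $r_j\in[\eta/2,1-\delta]$, and $\beta_j\geqslant c_j+\varepsilon/2$. In total $r_j$ has moved by at most $2\eta/\delta$. By uniform continuity of $\kl$ on $[0,1]\times[\delta,1-\delta]$, we can fix $\eta$ so that $H\leqslant V_i-\varepsilon N/2$.

\medskip
\noindent\textbf{Step 2.} Let $R$ be the product law with means $r$, and put $Z=\sum_jk_jy_j$ and $Z_{-j}=Z-k_jy_j$. By Chebyshev's inequality, some integer $t=\E_RZ+O(\sqrt N)$ has $R(Z=t)\geqslant b_1/\sqrt N$, for a constant $b_1>0$.

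The characteristic function of $k_jy_j$ has squared modulus $1-4r_j(1-r_j)\sin^2(k_ju/2)$. Also $|\sin(u/2)|\leqslant|\sin(ku/2)|+|\sin((k+1)u/2)|$. So the characteristic function of $Z_{-j}$ has modulus at most $e^{-b_2Nu^2}$ on $[-\pi,\pi]$, for a constant $b_2>0$. Fourier inversion gives, for all $j$ and $s$,
\begin{equation}\label{eq:llt}
|R(Z_{-j}=s+1)-R(Z_{-j}=s)|\leqslant\int_{-\pi}^{\pi}|u|e^{-b_2Nu^2}du=O(1/N).
\end{equation}
Let $T_0=\{Z\leqslant t\}$ and $\psi(s)=e^{\eta(s-t)}1_{\{s\leqslant t\}}$. Since $\log(R/P)=H-\eta(Z-\E_RZ)$, we have $1_{T_0}P=\zeta\,\psi(Z)R$ with $\zeta=e^{-H+O(\sqrt N)}$. Hence $P(T_0)\geqslant b_1\zeta/\sqrt N$. As $\psi$ is summable and $k_j$ is bounded, (\ref{eq:llt}) gives
\[
\E_P[1_{T_0}(y_j-r_j)]=\zeta\,r_j(1-r_j)\,\E_R[\psi(Z_{-j}+k_j)-\psi(Z_{-j})]=O(\zeta/N).
\]
So $P(y_j=1\mid T_0)=r_j+O(N^{-1/2})$, uniformly in $j$.

\medskip
\noindent\textbf{Step 3.} Define $T$ as in the proof of Theorem \ref{th:budget}, and conceal exactly on $T_0\cup T$. Then $P(T)/P(T_0)\leqslant e^{-\varepsilon N/2+o(N)}$. The posterior after silence is therefore $m+o(1)$, uniformly across members. In particular, the lower set $T_0\cup T$ is not the whole cube, so this is a protocol. For large $N$ each posterior lies in $I_j$, so the strategies are sincere. By (\ref{eq:sandwich}), $G_i\geqslant c_i+\varepsilon/2-o(1)$. \qed

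\subsection{Proof of Theorem \ref{th:limit} and Corollary \ref{cor:share}}
Assume $\alpha_0>0$, since otherwise $G_i=\Delta_i$. Let $\Lambda=\log(1/\alpha_0)$, which is positive because $P(\one)>0$. Put $L_i=\prod_{j\neq i}F^i_j/F_j$, so that $\E L_i^2\leqslant e^{S_i}$.

For fixed $\omega_{-i}$, sincerity makes $\bar n$ constant on each side of $m_i$. Hence $\bar n(\omega)(\omega_i-m_i)$ is nondecreasing in $\omega_i$. Replacing $F^i_i$ by $F_i$ in (\ref{eq:gain}), and then using Bayes consistency,
\begin{equation}\label{eq:bonus}
G_i-\Delta_i\leqslant\E[\bar n(\omega_i-m_i)L_i]=A_i+\beta_i\E[\bar n(L_i-1)],
\end{equation}
where $A_i=\E[\bar n\,\xi_i(L_i-1)]$ and $\xi_i=\omega_i-\mu_i$. If $S_i=0$, the right side is zero.

\medskip
\noindent\emph{Case 1: members with $0<S_i\leqslant1$.} Sums over $i$ here run over these members. Expand $L_i-1=\sum_JY_{iJ}$ over nonempty sets $J$ not containing $i$, where $Y_{iJ}=\prod_{j\in J}(F^i_j/F_j-1)$. The terms $\xi_iY_{iJ}$ have mean zero, and terms with different sets $J\cup\{i\}$ are orthogonal. At most $|J|+1$ terms share such a set. So, for real numbers $t_i$, the Cauchy--Schwarz inequality and $\E\xi_i^2\leqslant\frac14$ give
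\[
\E\Big(\sum_it_i\xi_i(L_i-1)\Big)^2\leqslant\frac14\sum_it_i^2\sum_{k\geqslant1}(k+1)\frac{S_i^k}{k!}\leqslant\frac{2e-1}4\sum_it_i^2S_i .
\]
Take $t_i=A_i/S_i$. The covariance of $\bar n$ with the sum in parentheses is $\sum_iA_i^2/S_i$, and $\mathrm{Var}\,\bar n\leqslant\frac14$. Hence $\sum_iA_i^2/S_i\leqslant(2e-1)/16<0.28$.

Next, $(\E[\bar n(L_i-1)])^2\leqslant\alpha_0(e-1)S_i$. By (\ref{eq:entropy}),
\[
\sum_i\frac{\beta_i^2(\E[\bar n(L_i-1)])^2}{S_i}\leqslant\frac{(e-1)\alpha_0\Lambda}2\leqslant\frac{e-1}{2e}<0.32 .
\]
These members contribute at most $2(0.28+0.32)=1.2$.

\medskip
\noindent\emph{Case 2: members with $S_i>1$.} Since $\E[\bar n\,\xi_iL_i]\leqslant0$, the middle term of (\ref{eq:bonus}) is at most $\beta_i\E[\bar nL_i]$. Moreover,
\[
(\E[\bar nL_i])^2\leqslant\min\{1,e^{S_i-\Lambda}\}\leqslant S_i/\Lambda,
\]
because $te^{-t}$ decreases for $t\geqslant1$. These members contribute at most $\sum_i\beta_i^2/\Lambda\leqslant\frac12$. This proves the theorem.

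\medskip
For the corollary, let $b_{ij}=\mu_j-\E^i\omega_j$. This is the area between two ordered distribution functions whose jumps are at least $\delta$ apart. So $b_{ij}\geqslant\frac\delta2\|F^i_j-F_j\|_1$, and $\chi^2(F^i_j\|F_j)\leqslant4b_{ij}^2/\delta^3$. Thus $S_i\leqslant4X_i^2/\delta^3$. \qed

\subsection{Proof of Proposition \ref{pr:dep}}
\subsubsection{Proof of Statement 1}
Here $V=(N/d-1)\kappa(b)$, so Corollary \ref{cor:bin} gives $\limsup c_N^*\leqslant c^*$. The function $\kappa$ is a series in $t^2,t^4,\dots$ with positive coefficients. Hence $\kappa(b/\sqrt d)\leqslant\kappa(b)/d$, and $c^*\geqslant b/\sqrt d$.

Given $0<c<c^*$, choose $b'\in(0,b)$ with $\kappa(c)<\kappa(b')/d$. Conceal if the yes share is at most $\frac12-c$ in the team, or at most $\frac12-b'$ in some department. By Cram\'er's theorem, these events have probabilities $e^{-N\kappa(c)+o(N)}$ and $e^{-N\kappa(b')/d+o(N)}$. The first dominates, so by symmetry $m_j\leqslant\frac12-c+o(1)$. The law of large numbers gives $\alpha_i\to1$. So $G_i\geqslant c-o(1)$ by (\ref{eq:sandwich}). \qed

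\subsubsection{Proof of Statement 2}
Suppose that, for infinitely many $N$, a rule concealing on $A=\{w\cdot y\leqslant t\}$ implements the common cost $c>0$. Take $y=\omega$. By (\ref{eq:sandwich}), $\alpha_i\geqslant c$ and $\beta_i\geqslant c$.

Choose one member $i$ from each department, and let $z^i=\E^i[\omega\mid A]$. Then $w\cdot z^i\leqslant t$. The argument for (\ref{eq:entropy}), applied to $F^i$, gives $\|z^i-\E^i\omega\|_2^2\leqslant\frac12\log(1/c)$.

Let $R$ be the product law whose mean is $1-1/N$ times the average of these $d$ vectors. Markov's inequality gives $R(A)\geqslant1/N$. The mean of $R$ is at bounded Euclidean distance from $(\frac12-\frac bd)\one$, so $\KL(R\|F)=N\kappa(b/d)+o(N)$. By (\ref{eq:entropy}) and (\ref{eq:change}),
\[
N\kappa(c)\leqslant\log(1/F(A))\leqslant N\kappa(b/d)+o(N).
\]
Hence $c\leqslant b/d$. \qed

\subsection{Proof of Proposition \ref{pr:weak}}
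\textbf{Step 1.} Take $y=\omega$. Let $\sigma_j^2=\mu_j(1-\mu_j)$, $z_j=(\omega_j-\mu_j)/\sigma_j$ and $\tau_{ij}=-\E^iz_j\geqslant0$. Then $\tau_{ii}=0$ and $S_i=\sum_j\tau_{ij}^2$. Put
\[
\lambda_i=\frac{C'c_i\log N}{\sqrt{S_i}}+\frac1{\sqrt N},\qquad A_{ij}=\frac{\lambda_i\tau_{ij}}{\sqrt{S_i}}+\frac{\lambda_j\tau_{ji}}{\sqrt{S_j}} .
\]
Then $\|\lambda\|_2\leqslant2$, and $A$ is symmetric with zero diagonal and Frobenius norm at most $4$. Let $w_j=C_1\sqrt{\log N}\,\|A_{j\cdot}\|_2$ and $f=w\cdot z+\frac12z^\top Az$. Let $\Gamma$ be the set of $\omega\notin\{\zero,\one\}$ such that $|f|\leqslant C_2\log N$ and $|(Az)_j|\leqslant w_j$ for all $j$.

The $z_j$ are independent, centered and bounded. For such variables and such a matrix, the Hanson--Wright inequality (Rudelson and Vershynin 2013) gives $F(|z^\top Az|>u)\leqslant2e^{-b_0u}$ for $u\geqslant1$, where $b_0>0$ depends only on $\delta$. Apply Hoeffding's inequality to the linear forms. We can then fix $C_1$ and $C_2$, depending only on $\delta$ and $B$, so that $F(\Gamma^c)\leqslant N^{-B-6}$ for large $N$.

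\medskip
\noindent\textbf{Step 2.} For $\omega\leqslant\omega'$ in $\Gamma$,
\[
f(\omega')-f(\omega)=\big(w+\tfrac12Az+\tfrac12Az'\big)\cdot(z'-z)\geqslant0 .
\]
So, with $\epsilon=1/(2C_2\log N)$, the function $n_0=\frac12-\epsilon f$ is nonincreasing on $\Gamma$ and takes values in $[0,1]$ there. Set $n(\zero)=1$. Otherwise let $n(\omega)$ be the maximum of $n_0$ over points of $\Gamma$ weakly above $\omega$, or zero if there are none. This is a protocol, and $n=n_0$ on $\Gamma$. Since $|n_0|=O(N)$ everywhere, $\|n-n_0\|_{L^2(F)}=O(N^{-B/2-2})$.

\medskip
\noindent\textbf{Step 3.} By (\ref{eq:gain}) and Bayes consistency,
\[
G_i=\sigma_i(\E^i-\E)[nz_i]+\beta_i(\alpha_i-\alpha_0),
\]
and the last term is nonnegative. Under both laws, $z_i$ has mean $0$ and variance $1$. Hence
\[
(\E^i-\E)[n_0z_i]=\epsilon\sum_jA_{ij}\tau_{ij}\geqslant\epsilon\lambda_i\sqrt{S_i}.
\]
Also $\E(F^i/F-1)^2\leqslant e^{S_i}-1\leqslant S_iN^B$. By the Cauchy--Schwarz inequality, replacing $n_0$ by $n$ changes the left side by $O(N^{-2}\sqrt{S_i})$. As $\lambda_i\geqslant N^{-1/2}$, we get $G_i\geqslant\frac12\sigma_i\epsilon\lambda_i\sqrt{S_i}$ for large $N$. This is at least $c_i$ if $C'=4C_2/\delta$. \qed

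\subsection{Proof of Theorem \ref{th:common}}
The supremum is nonnegative, since $W(1_{\{0\}})=0$. By footnote \ref{ft}, we may therefore take $y=\omega$. Let $\E_\theta$ denote expectation when all members succeed independently with probability $\theta$. Given a protocol, let $\phi_N(\theta)=\E_\theta n$. Let $\bar\omega$ and $\bar m$ be averages across members, so that $\bar m=\E[n\bar\omega]/\E n$. We use repeatedly that $\E_\theta|\bar\omega-\theta|\leqslant N^{-1/2}$.

\medskip
\noindent\textbf{Step 1.} Let $n_i^k(\theta)=\E_\theta\, n(k,\omega_{-i})$ for $k=0,1$. By (\ref{eq:gain}),
\[
G_i=\Delta+\int\big[g(1-m_i)n_i^1-(1-g)m_in_i^0\big]d\Pi' .
\]
The integrand equals $\phi_N(g-m_i)$ at $\theta=0$ and $\theta=1$. Elsewhere it differs from this by at most $n_i^0-n_i^1$. Bessel's inequality gives $\theta(1-\theta)\sum_i(n_i^0-n_i^1)^2\leqslant1$. By dominated convergence, uniformly over protocols,
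\begin{equation}\label{eq:avg}
\frac1N\sum_iG_i=\Delta+\int\phi_N(g-\bar m)\,d\Pi'+o(1).
\end{equation}

\noindent\textbf{Step 2.} Fix $\phi=\lambda1_{[0,s]}+(1-\lambda)1_{[0,t]}$. Use $K=\lceil sN+N^{2/3}\rceil$ with probability $\lambda$, and $K=\lceil tN+N^{2/3}\rceil$ otherwise. Then $\phi_N\to\phi$ pointwise. If $\int\phi\,d\Pi>0$, then $\bar m\to M(\phi)$. If not, $\limsup\bar m\leqslant M(\phi)$, because silence implies $\bar\omega<K/N$. All $G_i$ are equal, so (\ref{eq:avg}) gives $\liminf c_N^*\geqslant\Delta+W(\phi)$.

\medskip
\noindent\textbf{Step 3.} Take protocols along which $\min_iG_i$ tends to $\limsup c_N^*$. By Helly's selection theorem, pass to a subsequence with $\phi_N\to\phi$ pointwise and $\bar m\to m$. We claim that $m\geqslant M(\phi)$.

If $\int\phi\,d\Pi>0$, equality holds. Otherwise take any $t>0$ with $\phi(t)>0$; if there is none, $M(\phi)=0$. Then $\Pi([0,t])=0$. For $\theta\in(t,1)$, the likelihood ratio of state $\theta$ to state $t$ increases in $\bar\omega$, and silence never occurs at $\theta=1$. Hence
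\[
\bar m\geqslant\frac{\E_t[n\bar\omega]}{\phi_N(t)}\geqslant t-\frac{N^{-1/2}}{\phi_N(t)}\longrightarrow t .
\]
This proves the claim. By (\ref{eq:avg}), $\limsup c_N^*\leqslant\Delta+W(\phi)$.

\medskip
\noindent\textbf{Step 4.} It remains to reduce $\phi$ to two cutoffs. Take nested finite grids $0=t_0<\dots<t_L=1$ whose union is dense and contains all discontinuities of $\phi$. The mixtures
\[
\tilde\phi=\sum_{l<L}\big(\phi(t_l)-\phi(t_{l+1})\big)1_{[0,t_l]}
\]
lie below $\phi$ and converge to it pointwise. In either case of the definition of $M$, $\limsup M(\tilde\phi)\leqslant M(\phi)$. So $\liminf W(\tilde\phi)\geqslant W(\phi)$.

Fix one such $\tilde\phi$, and let $\tilde m=M(\tilde\phi)$. Among mixtures $\psi$ of the cutoffs that have positive weight in $\tilde\phi$, maximize $\int\psi(g-\tilde m)\,d\Pi'$ subject to $\int\psi(\theta-\tilde m)\,d\Pi=0$. This is a linear program on a simplex with one constraint, and $\tilde\phi$ is feasible. So some maximizer $\psi$ uses at most two cutoffs.

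If $\int\psi\,d\Pi>0$, then $M(\psi)=\tilde m$. Otherwise each cutoff $t$ of $\psi$ has $\Pi([0,t])=0$ and $\tilde\phi(t)>0$. In either case of the definition of $\tilde m$, this implies $t\leqslant\tilde m$. Thus $M(\psi)\leqslant\tilde m$, and $W(\psi)\geqslant W(\tilde\phi)$. \qed

\section{A Variation of the Benchmark Model}\label{app:B}
With binary outcomes, the blame budget extends to correlated, heterogeneous teams. Let $F$ and the $F^i$ have full support on $\{0,1\}^N$. Assume that $F^i/F$ is nonincreasing, and that nondecreasing functions have nonnegative covariance under $F^i$. Put $V_i=\KL(F^i\|F)$ and
\[
H(c)=\min\{\KL(R\|F):\E_R\,\omega\leqslant\mu-c\}.
\]
If $c_j<\mu_j$ for all $j$, the Kuhn--Tucker conditions show that the minimizer $R_c$ has $R_c/F$ proportional to $e^{-w\cdot\omega}$, with $w\geqslant0$.

\begin{proposition}
Let $\eta\in(0,1)$ satisfy $F(\one)\leqslant\eta$ and $\Delta_j+\eta\leqslant c_j<\mu_j-4\eta$ for all $j$. Let $R=R_{c+4\eta\one}$. Suppose $\sigma^2>0$ bounds the variance of $\log(R/F)$ under $R$, and of each $\log(F^i/F)$ under $F^i$.
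\begin{enumerate}
\item If $c$ is implementable, then $H(c)\leqslant\min_iV_i+\sigma\sqrt{2/\eta}+\log(2/\eta)$.
\item If $H(c+4\eta\one)\leqslant\min_iV_i-2\sigma/\sqrt\eta-\log(N/\eta)$, then $c$ is implementable.
\end{enumerate}
\end{proposition}

The errors are of lower order when, for example, $\eta$ is fixed, $\sigma^2=O(N)$ and each $V_i$ is of order $N$.

\begin{proof}
The covariance assumption preserves (\ref{eq:sandwich}). So if $c$ is implemented, then $\alpha_i\geqslant\eta$ and $m\leqslant\mu-c$. The law of $\omega$ given silence is feasible in the definition of $H(c)$, so $H(c)\leqslant\log(1/\alpha_0)$. Statement 1 follows as in (\ref{eq:change}), with Chebyshev's inequality as the tail bound.

For statement 2, take $y=\omega$, $T_i=\{\log(F^i/F)\geqslant V_i-\sigma/\sqrt\eta\}$ and $h=H(c+4\eta\one)+\sigma/\sqrt\eta$. Use the protocol (\ref{eq:protocol}) with $R$ and $F$ in place of $R_\rho$ and $P$. Chebyshev's inequality gives $\alpha_i\geqslant1-\eta$, and each of the three terms in (\ref{eq:l1}) is at most $\eta$. So the law of $\omega$ given silence is within $3\eta$ of $R$ in total variation. Hence $\beta_i\geqslant c_i+\eta$, and (\ref{eq:sandwich}) gives $G_i\geqslant c_i$.
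\end{proof}

\end{document}
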